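\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{typearea}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{notation}[lemma]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\Ga{{\mathbb G}_a}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}

\title[Isolated singularities are not determined by the complement]{Isolated singularities of projective hypersurfaces are not determined by the complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct arbitrarily many pairwise nonhomeomorphic normal surfaces in $\PP^3$ whose complements are isomorphic. Each has a single singular point, and the multiplicities of these points are pairwise different. In every dimension $n\geq3$, we also construct families of hypersurfaces of $\PP^n$ with a single singular point that have arbitrarily many moduli and one and the same complement.
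\end{abstract}

\maketitle

\section{Introduction}

Let $H\subset\PP^n$ be an irreducible complex hypersurface. The affine variety $\PP^n\setminus H$ knows the degree of $H$, which is the order of its Picard group, and the Euler characteristic of $H$. It does not always know $H$ itself, and it is natural to ask whether this is due to very bad singularities.
\begin{quote}
Suppose that $n\geq3$ and that $H$ has only isolated singularities. Does $\PP^n\setminus H$ determine $H$, at least up to finitely many choices? Does it determine the topological type of $H$, or the multiplicities of its singular points?
\end{quote}
Isomorphisms are always meant in the sense of algebraic varieties over $\C$, and topological notions refer to the Euclidean topology.

Problems of this kind go back to Yoshihara \cite{Yos} for the projective plane and to Kraft \cite{Kra} for affine space. Blanc \cite{Bla} and Hemmig \cite{Hem} found nonisomorphic curves of $\PP^2$ with isomorphic complements, and a construction of Costa \cite{Cos} yields infinitely many projectively inequivalent curves with the same complement. The affine problem was solved in the negative in \cite{Pol} and \cite{BFH}, although in $\C^2$ a given complement comes from at most two nonisomorphic irreducible curves \cite{BFH}.

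The work closest to ours is that of Blanc, Poloni and van Santen \cite{BPS}. For all $n,d\geq3$ with $(n,d)\neq(3,3)$, they give two nonisomorphic hypersurfaces of degree $d$ in $\PP^n$ with isomorphic complements. In each of these pairs, one member is a cone over a cuspidal plane curve, and so is singular in codimension one. In the positive direction, irreducible surfaces of $\PP^3$ with isomorphic complements are piecewise isomorphic; see \cite{LS} and \cite{BPS}. To our knowledge, no counterexample with isolated singularities was known in any dimension $n\geq3$.

We show that all the above questions have a negative answer, even if $H$ has only one singular point. Such a hypersurface is automatically irreducible and normal.

\begin{thm}\label{main}
There exist hypersurfaces of the following kinds, each of which has exactly one singular point.
\begin{enumerate}
\item For every $d\geq4$, surfaces $S_k\subset\PP^3$ of degree $d$, indexed by the positive divisors $k<d$ of $d$, which have isomorphic complements and are pairwise nonhomeomorphic. The singular point of $S_k$ has multiplicity $d-k$.
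\item For all $n,d\geq3$ with $(n,d)\neq(3,3)$, two nonisomorphic hypersurfaces of degree $d$ in $\PP^n$ with isomorphic complements.
\item For all $n,d\geq3$ with $d\geq4$ or $n\geq5$, an algebraic family of hypersurfaces of degree $d$ in $\PP^n$, parametrized by $\C^{m(n,d)}$, such that all members have isomorphic complements and each member is isomorphic to only finitely many others. Here
\[
m(n,3)=\binom{n-2}{2}-1\quad\text{and}\quad m(n,d)=\binom{n+d-2}{n-1}-3n+1\ \text{ for } d\geq4.
\]
\end{enumerate}
\end{thm}

The smallest instance of (1) is given by the two quartic surfaces
\[
x^3w+y^4+xz^3=0\quad\text{and}\quad (xw+y^2)^2+x^3y+xz^3=0,
\]
which have a triple point and a double point, respectively. Taking $d=2^r$ gives $r$ topological types with the same complement. In (3) we have $m(n,d)\geq2$, and for fixed $n$ this number grows like $d^{n-1}/(n-1)!$. Our results leave aside smooth hypersurfaces, as well as pairs of normal cubic surfaces.

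As in \cite{Pol} and \cite{BPS}, we compare the complements of two hypersurfaces $\{F=0\}$ and $\{F'=0\}$ by comparing the nonzero fibers of $F$ and $F'$. In our examples these fibers are obtained from affine space by adjoining fractions $P/x^N$, so that only the ideals $(x^N,P)$ matter. Moving such ideals by automorphisms congruent to the identity modulo $x$ is a method used in \cite{MP} and \cite{DMP}, the latter relying on the lifting theorem of \cite{EMV}. Our main tool, Lemma \ref{deform}, is a version of this method that respects the $d$-th roots of unity and can be iterated. It says that, under a first-order condition, all deformations of the ideal are trivial if $P$ omits one of the variables. This leaves enough room to make the singularities of $\{F=0\}$ isolated without changing the fiber $\{F=1\}$. To change the topology, we combine it with Danielewski's fiber product trick \cite{Dan}, \cite{Fie}.

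\section{Preliminaries}

We fix an integer $d\geq3$. All rings are $\C$-algebras. \emph{Graded} means graded by $\Z/d\Z$, and degrees of elements and derivations of graded rings are taken modulo $d$. Such a grading is the same thing as an action of the group $\mu_d$ of $d$-th roots of unity.

\begin{notation}
For a form $F\in\C[x_0,\ldots,x_n]$ of degree $d$, we set
\[
A_F=\C[x_0,\ldots,x_n]/(F-1),
\]
graded by giving degree $1$ to all the variables.
\end{notation}

The complement of $\{F=0\}$ in $\PP^n$ is the quotient of $\{F=1\}\subset\C^{n+1}$ by $\mu_d$. Its coordinate ring is therefore the part of degree $0$ of $A_F$, and we have the following; compare \cite[Section 2]{BPS}.

\begin{lemma}\label{cover}
If $A_F$ and $A_{F'}$ are isomorphic as graded rings, then $\{F=0\}$ and $\{F'=0\}$ have isomorphic complements in $\PP^n$.\qed
\end{lemma}

Let now $B$ be a graded domain, let $x\in B$ be a nonzero element of degree $1$, and let $R=B[z]$ with $\deg z=1$. We call a derivation $\xi$ of $R$ \emph{admissible} if it is locally nilpotent, homogeneous of degree $-1$, and satisfies $\xi(x)=0$.

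\begin{lemma}\label{deform}
Let $P\in B$ be homogeneous, and assume that
\begin{itemize}
\item[$(*)$] modulo $(x,P)$, every element of $R$ of degree $\deg P-1$ is a sum of elements $\xi(P)$ with $\xi$ admissible.
\end{itemize}
Let $N\geq1$, and let $P'\in P+xR$ be homogeneous of the same degree as $P$. Then there is a graded automorphism $\sigma$ of $R[1/x]$ which fixes $x$ and satisfies
\[
\sigma\big(R[P'/x^N]\big)=R[P/x^N].
\]
Moreover, modulo $xR[P/x^N]$, we have $\sigma(P'/x^N)\equiv P/x^N$ and $\sigma(r)\equiv r$ for all $r\in R$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group of graded automorphisms of $R$ that fix $x$ and induce the identity on $R/xR$. For $j\geq1$, let $M_j$ be the set of those $h\in R_{\deg P-j}$ for which some $\tau\in\Gamma$ satisfies
\[
\tau(P)\equiv P+x^jh \pmod{x^{j+1}}.
\]
Composition in $\Gamma$ shows that $M_j$ is closed under addition, and membership in $M_j$ depends only on $h$ modulo $x$. We claim that
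\begin{equation}\label{eq:M}
M_j+PR_{-j}=R_{\deg P-j}\qquad\text{for all } j\geq1.
\end{equation}
If $\xi$ is admissible, then $\exp(x\xi)\in\Gamma$, whence $\xi(P)\in M_1$. So the case $j=1$ is $(*)$.

Next, let $h\in M_j$. After changing $h$ by a multiple of $x$, we have $\tau(P)=P+x^jh$ for some $\tau\in\Gamma$. Let $T\in\Gamma$ be the $B$-automorphism $z\mapsto z+x$. Then
\[
T\tau(P)\equiv\tau(P)+x^{j+1}\partial_zh,\quad\text{hence}\quad
\tau^{-1}T\tau(P)\equiv P+x^{j+1}\partial_zh \pmod{x^{j+2}}.
\]
Thus $\partial_zM_j\subset M_{j+1}$. Since $\partial_z$ maps $R_i$ onto $R_{i-1}$ for every $i$, and since $\partial_zP=0$, we obtain \eqref{eq:M} by induction.

We now show that for every $j\geq1$ there are $\sigma\in\Gamma$ and $u\in1+xR$ of degree $0$ such that $\sigma(P')\equiv uP\pmod{x^j}$. This is clear for $j=1$. Suppose that $\sigma(P')=uP+x^jh$, where $h$ has degree $\deg P-j$. By \eqref{eq:M}, there are $t\in R_{-j}$ and $\tau\in\Gamma$ with $\tau(P)\equiv P+x^j(tP-h)\pmod{x^{j+1}}$. As $\tau(u)\equiv1$ and $\tau(h)\equiv h$ modulo $x$, we get
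\[
\tau\sigma(P')\equiv\tau(u)\big(P+x^jtP-x^jh\big)+x^jh\equiv\tau(u)(1+x^jt)P \pmod{x^{j+1}},
\]
which is the assertion for $j+1$.

Take $j=N+1$. Since $u$ is invertible modulo $x^N$, the automorphism $\sigma$ maps the ideal $(x^N,P')$ onto $(x^N,P)$. Its extension to $R[1/x]$ therefore maps $R[P'/x^N]$ onto $R[P/x^N]$. The congruences follow from $\sigma\in\Gamma$ and $\sigma(P'/x^N)\in uP/x^N+xR$.
\end{proof}

\begin{remark}\label{coeff}
The sums in $(*)$ form a vector space. Hence, if $(\xi_c)_{c\in\C}$ are admissible derivations and $\xi_c(P)$ is a polynomial in $c$, then every coefficient of this polynomial is such a sum. We will always check $(*)$ in this way.
\end{remark}

The next lemma is Danielewski's trick, with degrees taken into account.

\begin{lemma}\label{trick}
Let $L$ be a prevariety with an action of $\mu_d$. Let $Y\to L$ and $Y'\to L$ be $\mu_d$-equivariant morphisms from affine varieties. Suppose that they are $\Ga$-torsors for actions given by homogeneous derivations $\partial$ and $\partial'$ of degrees $\delta$ and $\delta'$. Then there is a graded isomorphism $\C[Y][u]\simeq\C[Y'][u']$, where $u$ and $u'$ are variables of degrees $-\delta'$ and $-\delta$.
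\end{lemma}

\begin{proof}
The product $Z=Y\times_LY'$ carries the diagonal action of $\mu_d$, and $\partial,\partial'$ lift to it. It is a $\Ga$-torsor over the affine variety $Y$, hence a trivial one. So there is $u\in\C[Z]$ with $\partial'u=1$, and $\C[Z]=\C[Y][u]$ for any such $u$. We may replace $u$ by its homogeneous component of degree $-\delta'$. By symmetry, $\C[Z]=\C[Y'][u']$ with $\deg u'=-\delta$.
\end{proof}

Finally, we recall two results on the topology of surfaces. By the \emph{graph} of a normal surface singularity we mean the weighted dual graph of its minimal good resolution.

\begin{thm}[Mumford \cite{Mum}, Neumann \cite{Neu}]\label{top}
The local fundamental group of a singular point of a normal complex surface is nontrivial. If two such singularities are neither cyclic quotient nor cusp singularities, and if their local fundamental groups are isomorphic, then they have the same graph.
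\end{thm}

\section{Explicit examples}

We begin with the surfaces. Let $d\geq4$, and write $d=ek$ with $e\geq2$ and $k\geq1$. We set $s=x^{e-1}w+y^e$, and we let $S_k\subset\PP^3$ be the zero set of
\[
F_k=s^k+x^{d-1}y+xz^{d-1}.
\]
In the chart $x=1$, the surface $S_k$ is the affine plane with coordinates $s,z$, the other functions being
\begin{equation}\label{eq:chart}
y=-s^k-z^{d-1},\qquad w=s-y^e.
\end{equation}
The rest of $S_k$ is the line $\ell=\{x=y=0\}$, along which $\partial F_k/\partial x=z^{d-1}$. Hence $p=[0:0:0:1]$ is the only possible singular point. The local equation at $p$ is $(x^{e-1}+y^e)^k+x^{d-1}y+xz^{d-1}$, so that $p$ has multiplicity $(e-1)k=d-k\geq2$.

\begin{lemma}\label{surf-compl}
Up to isomorphism, $\PP^3\setminus S_k$ depends only on $d$.
\end{lemma}

\begin{proof}
Since $x$ does not divide $F_k-1$, the ring $A_{F_k}$ embeds in $A_{F_k}[1/x]=\C[x^{\pm1},s,z]$, where $x,s,z$ have degrees $1,e,1$. Its image is
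\[
\C[x,s,z][y_1]\Big[\frac{y_1^e-s}{x^{e-1}}\Big],\qquad\text{where } y_1=\frac{1-s^k-xz^{d-1}}{x^{d-1}}.
\]
We remove $z$ from the two fractions, one after the other.

First, let $B=\C[x,s]$ and $P=s^k-1$. For $a\geq0$ and $c\in\C$, the derivation
\[
\xi_c=(s+cz^e)^{ka}\,(\partial_z-cez^{e-1}\partial_s)
\]
is admissible, as one sees in the coordinates $x,\,s+cz^e,\,z$. We have
\[
\xi_c(P)=-cd\,s^{k-1}z^{e-1}(s+cz^e)^{ka}.
\]
Up to nonzero constants, the coefficients are the monomials $s^{k(a+1)-i}z^{ei-1}$ with $1\leq i\leq ka+1$. On the other hand, a monomial $s^jz^b$ has degree $-1$ only if $b=ei-1$ for some $i\geq1$ and $j\equiv-i\pmod k$. As $a$ is arbitrary and $s^k\equiv1$ modulo $P$, condition $(*)$ holds. We apply Lemma \ref{deform} with $P'=s^k-1+xz^{d-1}$ and $N=d-1$. It gives a graded automorphism $\sigma$ of $\C[x^{\pm1},s,z]$ which fixes $x$ and maps $\C[x,s,z][y_1]$ onto $B_1[z]$, where
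\[
B_1=\C[x,s,y],\qquad y=\frac{1-s^k}{x^{d-1}}.
\]
Moreover, $\sigma(y_1^e-s)\equiv y^e-s$ modulo $xB_1[z]$.

Secondly, let $B=B_1$ and $P=y^e-s$, which has degree $e$. The ring $B_1$ has a locally nilpotent derivation $\partial$ of degree $-1-e$ with $\partial x=0$, $\partial s=x^{d-1}$ and $\partial y=-ks^{k-1}$. Let $\partial_c$ be its extension to $B_1[z]=B_1[z+cy]$ that kills $z+cy$. For $a\geq0$ with $a\equiv e\pmod d$, the derivation $\xi_c=(z+cy)^a\partial_c$ is admissible. In the ring
\[
B_1[z]/(x,P)=\C[y,z]/(y^d-1),
\]
we have $\xi_c(P)=-d\,y^{d-1}(z+cy)^a$. The coefficients give the monomials $y^{e-1-b}z^b$ with $0\leq b\leq a$, and as $a$ varies these span the part of degree $e-1$. So $(*)$ holds again. We apply Lemma \ref{deform} with $P'=\sigma(y_1^e-s)$ and $N=e-1$, and obtain a graded isomorphism
\[
A_{F_k}\simeq B_1\Big[\frac{y^e-s}{x^{e-1}}\Big][z]=\C[Y_k][z].
\]
Here $Y_k\subset\C^3$ is the surface $G=1$, where $G=(x^{e-1}w+y^e)^k+x^{d-1}y$.

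It remains to compare the cylinders over the surfaces $Y_k$. Let $L$ be the affine line with $d$ origins $o_\zeta$, $\zeta\in\mu_d$. We let $\lambda\in\mu_d$ act on $L$ by $x\mapsto\lambda x$ and $o_\zeta\mapsto o_{\lambda\zeta}$. The function $x$ on $Y_k$ is a smooth morphism, and its zero fiber consists of the $d$ lines $\{x=0,\ y=\zeta\}$. It therefore lifts to a smooth, surjective and $\mu_d$-equivariant morphism $Y_k\to L$. The derivation $D=G_w\partial_y-G_y\partial_w$ has degree $-2$. It satisfies $Dx=0$ and $Ds=-x^{d+e-2}$, and $\C[Y_k][1/x]=\C[x^{\pm1},s]$, so it is locally nilpotent. On the zero fiber, $Dw=-d\,y^{d-1}$ does not vanish. Thus every fiber of $Y_k\to L$ is a single free orbit, and $Y_k\to L$ is a $\Ga$-torsor.

In the same way, the surface $Y'=\{x^dw+y^d=1\}$, graded by $\deg x=\deg y=1$ and $\deg w=0$, is a $\Ga$-torsor over $L$ for the derivation $x^d\partial_y-d\,y^{d-1}\partial_w$, which has degree $-1$. Lemma \ref{trick} now gives $\C[Y_k][z]\simeq\C[Y'][u']$ with $\deg z=1$ and $\deg u'=2$. The right-hand side does not depend on $k$, and we conclude by Lemma \ref{cover}.
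\end{proof}

In a tree, we call \emph{nodes} the vertices with at least three neighbors. The \emph{legs} at a node are the chains that join it to an end of the tree without passing through another node, the node itself being excluded. The \emph{determinant} of a leg is the absolute value of the determinant of its intersection matrix.

\begin{lemma}\label{graph}
The graph of $(S_k,p)$ is a tree of rational curves. If $k=1$, it has at most one node. If $k\geq2$, it has exactly two nodes, each with two legs. The determinants of these legs are $d-1$ and $k$ at one node, and $e$ and $e(d-1-k)$ at the other.
\end{lemma}

\begin{proof}
Let $\nu$ be the order of vanishing along $\ell$. At the generic point of $\ell$, the equation of $S_k$ says that $x$ is a unit times $y^d$, and $y$ is a uniformizer. Thus the functions on the affine plane \eqref{eq:chart} satisfy
\[
\nu(z)=\nu(w)=-d,\qquad \nu(y)=-(d-1),\qquad \nu(s)=\nu(w+y^e)=-e(d-1),
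\]
and $w/z$ is nonconstant on $\ell$. We extract $\nu$ in three steps.

Compactify the plane to the weighted projective plane in which $s$ and $z$ have the coprime weights $d-1$ and $k$. The curve $E_1$ at infinity contains two cyclic quotient points, of orders $d-1$ and $k$; the second one is smooth if $k=1$. On monomials in $s,z$ we have $\nu=e\cdot\ord_{E_1}$. Let $u_1$ be a Laurent monomial in $s,z$ with $\ord_{E_1}u_1=1$, and let $v_1=1+s^k/z^{d-1}=-y/z^{d-1}$. Then
\[
\nu(u_1)=e,\qquad \nu(v_1)=(d-1)^2.
\]
So the center of $\nu$ is the smooth point $p_1=\{v_1=0\}$ of $E_1$, at which $u_1,v_1$ are local coordinates.

Blow up $p_1$ with the coprime weights $e$ and $(d-1)^2$. The new curve $E_2$ contains two cyclic quotient points: the point $E_1\cap E_2$, and a point of order $e$. Up to a unit at $p_1$, the function $y^e/s$ equals $v_1^e/u_1^{(d-1)^2}$. It therefore restricts to a coordinate on $E_2$, with its zero and its pole at these two points. Let $u_2$ be a Laurent monomial in $u_1,v_1$ with $\ord_{E_2}u_2=1$, and let $v_2=1-y^e/s=w/s$. Then
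\[
\nu(u_2)=1,\qquad \nu(v_2)=q,\qquad\text{where } q=e(d-1-k)\geq2.
\]
So the center of $\nu$ is the smooth point $p_2=\{v_2=0\}$ of $E_2$, at which $u_2,v_2$ are local coordinates.

Blow up $p_2$ with the weights $1$ and $q$. We obtain a surface $X$ and a new curve $E_3$, whose only singular point in $X$ is the cyclic quotient point $E_2\cap E_3$, of order $q$. Up to a unit at $p_2$, the function $s/z$ equals $u_2^{-q}$, so that $w/z$ equals $v_2/u_2^q$. Since $w/z$ is nonconstant on $\ell$, the center of $\nu$ is the whole curve $E_3$, that is, $\nu=\ord_{E_3}$.

The birational map $S_k\dashrightarrow X$ thus contracts no curve. Both surfaces being normal and projective, its inverse is a morphism, and this morphism contracts exactly $E_1\cup E_2$. As $X$ is smooth outside $E_1\cup E_2$, the image of these curves is $p$. Resolving the cyclic quotient points of $X$ minimally, we get a good resolution of $(S_k,p)$. A point of order $r$ is replaced by a chain of determinant $r$ of rational curves with self-intersections at most $-2$. If $k\geq2$, then $E_1$ and $E_2$ both have three neighbors, so the resolution is the minimal good one and its graph is as stated. If $k=1$, then only $E_2$ has three neighbors, and passing to the minimal good resolution creates no node.
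\end{proof}

We can now prove the first assertion of Theorem \ref{main}.

\begin{proposition}\label{ex1}
Let $d\geq4$, and let $k\neq k'$ be positive divisors of $d$ smaller than $d$. Then $S_k$ and $S_{k'}$ have isomorphic complements in $\PP^3$, but they are not homeomorphic.
\end{proposition}

\begin{proof}
The complements are isomorphic by Lemma \ref{surf-compl}. By Theorem \ref{top}, a homeomorphism $S_k\to S_{k'}$ maps the singular point to the singular point, and so identifies their local fundamental groups.

These points are not cusp singularities, because their graphs are trees of smooth rational curves. They are not cyclic quotient singularities either. For $k\geq2$ the graph has nodes. For $k=1$ the multiplicity is $d-1\geq3$, whereas a cyclic quotient singularity of embedding dimension three is a double point. Hence the two graphs coincide, again by Theorem \ref{top}.

But the graph determines $k$, by Lemma \ref{graph}. Indeed, $k=1$ if and only if there is at most one node. Otherwise, the greatest common divisor of the determinants of the two legs is $1$ at one node and $e=d/k$ at the other. This contradicts $k\neq k'$.
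\end{proof}

We turn to the examples in arbitrary dimension. Let $n,d\geq3$, let $x,y_1,\ldots,y_{n-2},z,w$ be coordinates on $\PP^n$, and put $g=y_1^d+\cdots+y_{n-2}^d$.

\begin{notation}
Let $W$ be the vector space spanned by the monomials of total degree $d-1$ in $x,y_1,\ldots,y_{n-2},z$ that have degree at most $d-3$ in $x$, have degree at most $d-3$ in $z$, and are different from $y_1^{d-1},\ldots,y_{n-2}^{d-1}$. For $h\in W$, we denote by $H_h\subset\PP^n$ the zero set of
\[
\Phi_h=x^{d-1}w+g+xz^{d-1}+xh.
\]
\end{notation}

For $d=3$, the space $W$ is spanned by the products $y_iy_j$ with $i<j$. For $d\geq4$, the three conditions exclude disjoint sets of $n$, $n$ and $n-2$ monomials. In both cases, $\dim W=m(n,d)+1$, with $m(n,d)$ given by the formulas of Theorem \ref{main}. In particular, $W\neq0$ unless $(n,d)=(3,3)$.

At a singular point of $H_h$, the partial derivatives with respect to $w$, to the $y_i$ and to $x$ give successively $x=0$, $y_i=0$ and $z=0$. So $[0:\cdots:0:1]$ is the only singular point of $H_h$.

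\begin{lemma}\label{fam-compl}
The hypersurfaces $H_h$, $h\in W$, all have isomorphic complements.
\end{lemma}

\begin{proof}
Let $B=\C[x,y_1,\ldots,y_{n-2}]$, $R=B[z]$ and $P=g-1$. Then $A_{\Phi_h}=R[P'/x^{d-1}]$ with $P'=P+x(z^{d-1}+h)$. By Lemmas \ref{cover} and \ref{deform}, it suffices to check $(*)$.

Let $M$ be a monomial in $y_1,\ldots,y_{n-2},z$ of degree $-1$ modulo $d$. Modulo $P$, we have
\[
M\equiv Mg=\frac1d\sum_i y_iM\,\partial_{y_i}g.
\]
Fix $i$ and write $y_iM=\psi\,y_i^az^b$, where $\psi$ is a monomial in the $y_j$ with $j\neq i$. The derivations
\[
\xi_c=\psi\,(z+cy_i)^{a+b}(\partial_{y_i}-c\,\partial_z)
\]
are admissible, and the coefficient of $c^a$ in $\xi_c(P)$ is $\binom{a+b}{a}y_iM\,\partial_{y_i}g$. This proves $(*)$.
\end{proof}

Let $\Delta$ be the finite group generated by the permutations of the $y_i$ and their multiplications by $d$-th roots of unity. We write $y=(y_1,\ldots,y_{n-2})$.

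\begin{lemma}\label{fam-iso}
If $H_h$ and $H_{h'}$ are isomorphic, then there are $\mu\in\C^*$ and $\theta\in\Delta$ such that
\[
h(x,y,z)=\lambda\,h'(\lambda x,\theta y,\mu z),\qquad\text{where }\lambda=\mu^{1-d}.
\]
\end{lemma}

\begin{proof}
The group $\Pic(H_h)$ is infinite cyclic. For $n\geq4$, this is the Grothendieck--Lefschetz theorem, by which the Picard group of any hypersurface of dimension at least three is generated by $\mathcal O(1)$ \cite[Exp.~XII, Cor.~3.7]{Gro}. For $n=3$, the normal surface $H_h$ is the disjoint union of an affine plane and a line, so that even its divisor class group is cyclic. Hence $\mathcal O(1)$ is the only ample line bundle of degree $d$ on $H_h$. Its sections are the linear forms, so any isomorphism $H_h\to H_{h'}$ is linear. We thus have $\Phi_{h'}(X,Y,Z,U)=\Phi_h$ for some independent linear forms $X,Y_1,\ldots,Y_{n-2},Z,U$.

The singular point is preserved, so $X$, the $Y_i$ and $Z$ do not involve $w$. The coefficient of $w$ shows that $X=\lambda x$ for some $\lambda\in\C^*$. Therefore
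\begin{equation}\label{eq:compare}
g(Y)+\lambda x\big(Z^{d-1}+h'(\lambda x,Y,Z)\big)\equiv g(y)+x(z^{d-1}+h)\pmod{x^{d-1}}.
\end{equation}
For $x=0$, this reads $\sum Y_i^d=\sum y_i^d$. Differentiating with respect to $z$, we see that the $Y_i$ do not involve $z$. Comparing Hessian determinants, we then see that each $Y_i|_{x=0}$ is a multiple of some $y_j$. So
\[
Y=\theta y+\beta x\quad\text{and}\quad Z=\mu z+l(y)+\gamma x,
\]
with $\theta\in\Delta$, $\beta\in\C^{n-2}$, $\mu\in\C^*$, $\gamma\in\C$ and a linear form $l$. The coefficient of $x$ in \eqref{eq:compare} gives
\[
d\sum_i\beta_i(\theta y)_i^{d-1}+\lambda(\mu z+l)^{d-1}+\lambda h'(0,\theta y,\mu z+l)=z^{d-1}+h(0,y,z).
\]
The terms of degrees $d-1$ and $d-2$ in $z$ yield $\lambda\mu^{d-1}=1$ and $l=0$. The monomials $y_i^{d-1}$ then yield $\beta=0$.

If $d=3$, we are done, because $h$ and $h'$ involve only $y$. If $d\geq4$, the coefficient of $x^2z^{d-2}$ in \eqref{eq:compare} gives $\gamma=0$. The assertion then follows from \eqref{eq:compare}, since $xh$ and $xh'$ have degree at most $d-2$ in $x$.
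\end{proof}

The last two assertions of Theorem \ref{main} are contained in the following statement.

\begin{proposition}\label{ex2}
Let $n,d\geq3$ with $(n,d)\neq(3,3)$. Fix a monomial $M\in W$, and let $W_M\simeq\C^{m(n,d)}$ be the set of those $h\in W$ in which $M$ has coefficient $1$. Then, for every $h'\in W_M$, the hypersurface $H_{h'}$ is not isomorphic to $H_0$, and it is isomorphic to $H_h$ for only finitely many $h\in W_M$. Nevertheless, all these hypersurfaces have isomorphic complements in $\PP^n$.
\end{proposition}

\begin{proof}
The complements are isomorphic by Lemma \ref{fam-compl}, and $H_{h'}\not\simeq H_0$ by Lemma \ref{fam-iso}. Let $a$ and $b$ be the degrees of $M$ in $x$ and in $z$. For fixed $\theta\in\Delta$, the coefficient of $M$ in $\lambda h'(\lambda x,\theta y,\mu z)$ is a constant times $\mu^{\,b-(a+1)(d-1)}$. The exponent is negative, because $b\leq d-3$. So this coefficient equals $1$ for only finitely many $\mu$. As $\Delta$ is finite, Lemma \ref{fam-iso} concludes the proof.
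\end{proof}

\end{document}
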